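# A short proof of the Finkel–Gupta theorem on well structured counter machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkel and Gupta determined for which classes of Presburger counter machines one can decide whether a given machine is well structured. We give a short proof of their whole classification. For undecidability, we arrange that if a given machine halts, then every configuration covers every other. For decidability with one affine counter, one pumping lemma and an elementary saturation loop replace the enumeration and acceleration of cycles. We also prove the two extensions they state, to Presburger guards and to Presburger orderings.

## 1. The theorem

A *Presburger counter machine* of dimension $d$, or *$d$-PCM*, has a finite set $Q$ of states and finitely many transitions $(p,\varphi,q)$, where $\varphi(\mathbf x,\mathbf x')$ is a Presburger formula. Its *configurations* are the elements of $Q\times\mathbb N^d$. The transition gives a *step* $(p,\mathbf x)\to(q,\mathbf x')$ whenever $\varphi(\mathbf x,\mathbf x')$ holds. We consider three subclasses.

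- In a *functional* PCM, each label $\varphi$ defines a partial function.
- In a *Minsky machine*, each label is a translation $\mathbf x'=\mathbf x+\mathbf b$, possibly with an upward closed guard, or a zero test $x_i=0\wedge\mathbf x'=\mathbf x$.
- In an *affine VASS*, or *$d$-AVASS*, each label is $\mathbf x'=A\mathbf x+\mathbf b$, with integer coefficients of any sign. The transition is enabled exactly when the result lies in $\mathbb N^d$.

Write $(p,\mathbf x)\le(q,\mathbf y)$ if $p=q$ and $\mathbf x\le\mathbf y$ componentwise. A configuration $u$ *covers* $v$ if $u\to^*v'$ for some $v'\ge v$. The machine is *monotone* if, whenever $u\to v$ and $u'\ge u$, the configuration $u'$ covers $v$. It is *strongly monotone* if $u'$ can always do so in exactly one step.

Since $\le$ is a well-quasi-order, a machine is well structured exactly when it is monotone. The *(strong) well structured problem* asks whether a given machine is (strongly) monotone.

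We write $\mathrm{Pre}(F)$ for the set of configurations that reach $F$ in one step, and $\mathrm{Pre}^*(F)$ for those that reach it in zero or more steps.

**Theorem 1** (Finkel and Gupta [1]).

- **(a)** The well structured problem is undecidable for two-counter Minsky machines, for 2-AVASS and for functional 1-PCM, and hence for PCM.
- **(b)** Given a 1-AVASS and a Presburger set $F$ of configurations, one can compute a Presburger formula for $\mathrm{Pre}^*(F)$. The well structured problem is decidable for 1-AVASS.
- **(c)** The strong well structured problem is decidable for all PCM.

In [1], the set $F$ is one configuration or its upward closure. Allowing any Presburger set costs nothing here. Part (b) also decides reachability and coverability for 1-AVASS.

## 2. Previous work and what is new

The only previous proof of Theorem 1 that I know is the original one [1]. Finkel's later survey [2] refers to it. Reachability alone was already known to be PSPACE-complete for one-register machines with polynomial updates [3]. Jaax and Kiefer [4] later proved PSPACE-hardness for affine updates over $\mathbb Z$.

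**Undecidability.** The proof in [1] obtains monotonicity when *all* states of the simulated machine are reachable. It therefore uses a Turing reduction that queries $2^{|Q|-2}$ submachines. For Minsky machines, it also builds a four-counter machine with offset counters and comparison gadgets, and then simulates that machine with two counters.

We keep two ideas from [1]: restarts, and a test transition that forces a monotone machine to halt. The new idea is to let the halting state increase the counters and jump to any state. This removes the submachines, the offsets, the comparison gadgets and the simulation of four counters by two. The result is a many-one reduction that adds at most three states.

**Decidability.** The algorithm in [1] lists all simple cycles and computes the guard and composite map of each. It accelerates each cycle by a three-case analysis, and needs a further case analysis for termination.

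We prove instead that, above an explicit threshold, $\mathrm{Pre}^*(F)$ is closed under adding an explicit number (Lemma 2). Neither number depends on the slopes of the affine maps. The algorithm then uses only one-step predecessors, and its correctness and termination are immediate. No affine maps are composed or accelerated.

The observation that large values are brought down only by constant maps or translation cycles already underlies [1, 3]. The pigeonhole step in Lemma 2 is standard for one-counter automata (compare [5]), and the saturation loop is modelled on the backward algorithm for well structured systems [6, 7]. The criterion in Section 4.3 and the idea of part (c) come from [1]; both are proved again below.

**Tools.** The proof of Theorem 1 uses only the following classical facts.

- It is undecidable whether a two-counter machine with increments, decrements and zero tests reaches a given state from $(q_0,0,0)$ [8].
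- Presburger arithmetic is decidable and, with congruence predicates, has effective quantifier elimination. In particular, a Presburger subset of $\mathbb N$ is ultimately periodic, with computable threshold and period. See [9].

Sections 3–5 contain the whole proof. Section 6 treats the extensions and is not needed for Theorem 1.

## 3. Proof of (a)

Let $M$ be a machine with counters $x,y$ that uses increments, decrements and zero tests. Say that $M$ *halts* if it can reach the state $h$ from $(q_0,0,0)$. Call a transition *idle* if its label is $\mathbf x'=\mathbf x$.

**Step 1: allow restarts.** We build a machine $N$ with a new state $s$ that no transition enters, such that:

1. if $M$ halts, then every configuration of $N$ can reach state $h$;
2. if some configuration of $N$ with state $s$ can reach state $h$, then $M$ halts.

*With two counters.* Add states $s,r,r'$ to $M$. Add an idle transition from every state to $r$, a loop at $r$ decrementing $x$, a loop at $r$ decrementing $y$, and the tests
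$$r\xrightarrow{\;x=0\;}r'\xrightarrow{\;y=0\;}q_0 .$$
Every configuration can now reach $(q_0,0,0)$, which gives property 1. A run from $s$ to $h$ leaves the new states for the last time through these two tests. It is then at $(q_0,0,0)$, and the rest is a run of $M$. This gives property 2.

*With one counter.* Store $(x,y)$ as $z=2^x3^y$. The increment, decrement and zero test of $x$ become the partial functions
$$z'=2z,\qquad 2z'=z,\qquad z'=z\ \wedge\ z\not\equiv0 \pmod 2 .$$
Treat $y$ in the same way, with $3$ in place of $2$. Add the state $s$, and a restart transition $z'=1$ from every state to $q_0$. Every configuration can now reach $(q_0,1)$, which gives property 1. A run from $s$ to $h$ begins with a restart, and after its last restart it simulates $M$ from $(q_0,0,0)$. This gives property 2.

**Step 2: let $h$ cover everything.** In either case, obtain $N'$ from $N$ by adding:

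- a loop at $h$ that increments all counters;
- an idle transition from $h$ to every state;
- a zero test of the first counter, leading from $s$ to $h$.

We claim that $N'$ is monotone if and only if $M$ halts.

Suppose $M$ halts. From any configuration we can reach $h$, make the counters as large as we like, and jump to any state. So every configuration covers every configuration, and $N'$ is monotone.

Suppose $N'$ is monotone. Since $(s,\mathbf 0)\to(h,\mathbf 0)$, there is a run from $(s,\mathbf 1)$ to state $h$, where $\mathbf 1$ is the all-ones vector. Stop this run at its first visit to $h$. It uses no transition leaving $h$, so it never returns to $s$. The new test is disabled at $(s,\mathbf 1)$, so it does not use that test either. Hence it is a run of $N$, and $M$ halts by property 2.

The one-counter version of $N'$ is a functional 1-PCM. The two-counter version is a Minsky machine. It is also a 2-AVASS: its translations have no guards, and on $\mathbb N^2$ the two zero tests are the affine maps $(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(x,-y)$. ∎

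## 4. Proof of (b)

Fix a 1-AVASS with $n$ states and a Presburger set $F$ of configurations. Let $P=\mathrm{Pre}^*(F)$. Compute integers $B\ge g\ge1$ such that $|b|\le B$ for every label $x'=ax+b$, and
$$(q,x)\in F\iff(q,x+g)\in F\qquad\text{for all }q\in Q\text{ and }x>B .$$
Put
$$T=(2n+1)B,\qquad m=(nB)!\,.$$
Note that $g$ divides $m$.

A run consisting of translations ($a=1$) can be *shifted*: adding the same $j\ge0$ to all its counter values gives another run.

### 4.1 Pumping

**Lemma 2.** If $(p,x)\in P$ and $x>T$, then $(p,x+j)\in P$ for every $j\in m\mathbb N$.

*Proof.* We use induction on the length of a run from $(p,x)$ to $F$. Let $\rho$ be the longest prefix of this run that consists of translations. It may have no steps.

*Case 1: some value on $\rho$ is at most $x-nB$.* Call a configuration on $\rho$ a *record* if its value is smaller than all earlier values. The initial configuration counts as a record. Consecutive records differ by at most $B$. So there are at least $n+1$ records, and the first $n+1$ have values in $[x-nB,\,x]$.

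Two of these share a state. Thus $\rho$ contains a segment $(q,y)\to^*(q,y-c)$ with $1\le c\le nB$, and $c$ divides $j$. Shift the part of $\rho$ before this segment by $j$, and follow it with $j/c$ shifted copies of the segment:
$$(p,x+j)\to^*(q,y+j)\to^*(q,y+j-c)\to^*\cdots\to^*(q,y).$$
The configuration $(q,y)$ lies on the original run, so it is in $P$.

*Case 2: all values on $\rho$ exceed $x-nB$.* Then $\rho$ ends at some $(r,z)$ with $z>(n+1)B$. Shifting $\rho$ gives $(p,x+j)\to^*(r,z+j)$, so it suffices to show that $(r,z+j)\in P$.

If the original run ends at $(r,z)$, then $(r,z+j)\in F$ by periodicity. Otherwise its next step is $(r,z)\to(q,az+b)$ with $a\ne1$. We have $a\ge0$, because $z>B$ and $az+b\ge0$. The same transition therefore gives
$$(r,z+j)\to(q,\;az+b+aj).$$
If $a=0$, we have rejoined the original run. If $a\ge2$, then $az+b\ge2z-B>T$. The induction hypothesis, applied to the rest of the run and to $aj\in m\mathbb N$, gives $(q,az+b+aj)\in P$. ∎

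### 4.2 Computing $P$

Let $\mathrm{cone}(q,x)$ be $\{(q,x)\}$ if $x\le T$, and $\{q\}\times(x+m\mathbb N)$ if $x>T$. Run the following algorithm.

> Start with $X=F$. While there is a configuration $u\in\mathrm{Pre}(X)\setminus X$, choose one and add $\mathrm{cone}(u)$ to $X$.

*Effectiveness.* The sets $X$ and $\mathrm{Pre}(X)$ are always given by Presburger formulas. So we can decide whether $u$ exists, and find it by enumeration.

*Correctness.* By Lemma 2, we always have $F\subseteq X\subseteq P$. On exit, $\mathrm{Pre}(X)\subseteq X$, so $X=P$.

*Termination.* The set $Q\times\mathbb N$ is a finite union of cones. Once we choose an element of a cone, only finitely many elements of that cone remain outside $X$. So we choose from each of these cones only finitely often.

### 4.3 Deciding monotonicity

Consider a transition from $p$ to $q$ with label $x'=ax+b$.

- If $a\ge0$, each of its steps is matched from any larger configuration by the same transition.
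- If $a<0$ and $b<0$, it is never enabled.
- If $a<0\le b$, it gives the step $(p,0)\to(q,b)$. Among its steps, this one has both the smallest source and the largest target.

Hence the machine is monotone if and only if, for every transition of the third kind,
$$\{p\}\times\mathbb N\ \subseteq\ \mathrm{Pre}^*\big(\{(q,y):y\ge b\}\big).$$
By Section 4.2, these finitely many inclusions are decidable. ∎

## 5. Proof of (c)

Number the states, so that configurations are vectors of natural numbers. The step relation and the order are then Presburger definable. Strong monotonicity is the Presburger sentence
$$\forall u,v,u'\ \big((u\to v\ \wedge\ u\le u')\ \Rightarrow\ \exists v'\,(u'\to v'\ \wedge\ v\le v')\big),$$
with variables ranging over configurations. It is therefore decidable. ∎

This completes the proof of Theorem 1.

## 6. The two extensions

### 6.1 Presburger guards

In a *guarded* 1-AVASS, each transition may also require $x$ to lie in a given Presburger set. A remark in [1] states, without proof, that part (b) extends to this model.

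For monotonicity this needs another argument, since the criterion of Section 4.3 fails. For example, take two states joined by one transition $x'=x$ with the guard "$x$ is even". There is no negative slope, but the machine is not monotone. We prove a stronger statement.

**Proposition 3.** For a guarded 1-AVASS, one can compute Presburger formulas for $\mathrm{Pre}^*(F)$, given any Presburger set $F$, and for the relation "$u$ covers $v$". Hence monotonicity is decidable.

*Proof.* Choose $B\ge g\ge1$ as in Section 4, so that every guard also has period $g$ above $B$. The *type* of $(q,x)$ is $(q,\,x\bmod g)$. Let $n=g|Q|$ now denote the number of types, and define $T$ and $m$ as before.

In Case 1 of Lemma 2, choose two records of the same type, so that $g$ divides $c$. Every step replayed in that proof then starts above $B$, and its source is raised by a multiple of $g$. So its guard still holds. Thus Lemma 2 and Section 4.2 remain valid, and $\mathrm{Pre}^*(F)$ is computable.

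For the covering relation, fix $B,g,n$ as above with $F=\varnothing$. Call a run *high* if all its values exceed $B$. Every step of a high run has $a\ge1$, which gives the following fact.

> (∗) A high run can be replayed with its initial value raised by any $j\in g\mathbb N$. Each later value then rises by a multiple of $g$ that is at least $j$.

Fix a state $q$. Consider the high runs of exactly $n$ steps that end in state $q$ and on which some type recurs with a strictly larger value. Let $U$ be the set of their initial configurations. It is effectively Presburger, because these runs have fixed length. By (∗), the increasing segment can be repeated at will before the run is finished. So every configuration in $\mathrm{Pre}^*(U)$ covers every $(q,z)$.

Compute the largest value $K$ reachable in at most $n$ steps from a configuration with value at most $B$. We claim that $u$ covers $(q,z)$ if and only if one of the following holds:

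1. $u$ covers $(q,z)$ in fewer than $n$ steps;
2. $z\le K$ and $u\in\mathrm{Pre}^*(\{(q,y):y\ge z\})$;
3. $u\in\mathrm{Pre}^*(U)$.

Each condition is sufficient. Conversely, take a shortest covering run. If condition 1 fails, consider its last $n$ steps. If this suffix is not high, then $z\le K$ and condition 2 holds.

If the suffix is high, two of its $n+1$ configurations have the same type, with values $w$ and later $w'$. If $w'\le w$, we could delete the segment between them and replay the rest by (∗), obtaining a shorter covering run. So $w'>w$, and condition 3 holds.

All three conditions are effectively Presburger in $(u,z)$; the second is a finite disjunction over $z\le K$. So covering is effectively Presburger, and monotonicity is a Presburger sentence. ∎

### 6.2 Presburger orderings

The arXiv version of [1] extends part (c) to any Presburger quasi-order $\preceq$ on configurations. The sentence in Section 5 still expresses strong monotonicity, but one must also decide whether $\preceq$ is a well-quasi-order. This is done in [1] through automatic structures, following a suggestion of Zetzsche.

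For completeness, here is a direct argument. It follows the approach to infinite cliques in [10, 11], and I claim no novelty for it. It uses Ramsey's theorem: every finite colouring of the pairs from an infinite set has an infinite monochromatic subset.

**Proposition 4.** It is decidable whether a Presburger quasi-order is a well-quasi-order.

*Proof.* We must decide whether there is an infinite sequence with $u_i\not\preceq u_j$ for all $i<j$. Eliminate quantifiers and split according to the residues of the coordinates. This writes "$u,v$ are configurations and $u\not\preceq v$" as a finite disjunction of formulas
$$C(u)\ \wedge\ C'(v)\ \wedge\ \bigwedge_{l=1}^k\alpha_l(u)\le\beta_l(v),$$
where $C,C'$ are congruence conditions and $\alpha_l,\beta_l$ are integer affine functions.

By Ramsey's theorem, it suffices to decide, for each disjunct, whether it holds on all pairs $(u_i,u_j)$ with $i<j$ of some infinite sequence. We claim that this happens exactly when, for some $I\subseteq\{1,\dots,k\}$, the following decidable sentence is true:
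$$\exists t\in\mathbb Z^k\ \forall L\ \exists u\ \Big(C(u)\wedge C'(u)\wedge\bigwedge_{l\in I}\beta_l(u)\ge L\ \wedge\bigwedge_{l\notin I}\alpha_l(u)\le t_l=\beta_l(u)\Big).$$

If the sentence is true, fix $t$ and choose the $u_j$ one after another, each time taking $L$ above all earlier values $\alpha_l(u_i)$.

Conversely, take such a sequence. For $j>1$, each $\beta_l(u_j)$ is bounded below by $\alpha_l(u_1)$. Discard $u_1$ and pass to a subsequence on which each $\beta_l$ either tends to infinity or is a constant $t_l$. Let $I$ be the set of indices of the first kind. For $l\notin I$ we have $\alpha_l(u_i)\le\beta_l(u_{i+1})=t_l$ along this subsequence, so the sentence is true. ∎
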